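\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title[A codimension two factor of the Hilbert cube]
{A codimension two factor of the Hilbert cube which is not a codimension one factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact absolute retract $X$ such that $X\times[0,1]^2$ is
homeomorphic to the Hilbert cube, while $X\times[0,1]$ does not have the
disjoint disks property. Thus the product with a line problem has a negative
answer for Hilbert cube manifolds, and the stabilization theorem of Daverman
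and Walsh is sharp. The obstruction comes from the order of the real line. It
is carried from each scale to the next by elements of order two in local
fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is a \emph{codimension $k$ manifold factor} if $X\times\R^k$ is a
manifold. Such spaces arise naturally in the geometry of geodesics. A Busemann
$G$-space is homogeneous and its small balls are cones, so it is a manifold
exactly when its small spheres are codimension one manifold factors.
Berestovski\u\i, Halverson and Repov\v s \cite{BHR} based their approach to the
Busemann conjecture on this fact. They also studied whether a $G$-space can be
infinite-dimensional. For recent progress on $G$-spaces see \cite{FG}.

Behind this approach lies a general question, which goes back to Bing's theorem
on the dogbone space \cite{Bing}: does multiplication by one line remove every
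singularity which homology does not detect? Daverman \cite{Dav} proved that two
lines suffice for resolvable generalized manifolds. The question for one line is
the generalized R.~L.~Moore problem, or product with a line problem. The survey
\cite{HR} describes the general position methods developed for it. Daverman and
Halverson \cite{DH} showed that it is a problem about separating concordances of
paths.

The same question arises for manifolds modeled on the Hilbert cube $Q$, where no
resolution obstruction interferes. Building on Toru\'nczyk's characterization
\cite{Tor}, Daverman and Walsh \cite{DW1} split the recognition of $Q$-manifolds
into a homological condition, the disjoint \v Cech carriers property, and the
disjoint disks property. They proved that the homological condition alone makes
$X\times[0,1]^2$ a $Q$-manifold. To our knowledge it has remained open since
1981 whether one interval suffices. Banakh and Repov\v s \cite{BR} obtained a
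positive result for spaces in which maps of polyhedra can be approximated by maps
with countable-dimensional image.

We show that one interval does not suffice. Our main results are as follows.

\begin{thm}\label{main}
There is a compact absolute retract $X$ such that
\begin{enumerate}
\item $X$ has the disjoint \v Cech carriers property; and
\item $X\times\R$ does not have the disjoint disks property.
\end{enumerate}
\end{thm}

\begin{thm}\label{factor}
For this space $X$, the product $X\times[0,1]^2$ is homeomorphic to $Q$. None of
$X\times[0,1]$, $X\times\R$ and the cone over $X$ is a $Q$-manifold.
\end{thm}

These theorems concern infinite-dimensional spaces. They do not decide the
Busemann conjecture, and we do not treat the finite-dimensional product problem.

Here is the idea. Two disjoint disks in $X\times\R$ determine which of them lies
above the other wherever their projections to $X$ nearly meet. We call this
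information a \emph{layering}. Two disks spanning the Hopf link in $\R^3$ have no
layering. We build $X$ as an inverse limit of polyhedra, beginning with a cube in
$\R^3$, so that a layering at any stage produces one at the preceding stage. To
this end, disks are forced to carry many long whiskers, along which the heights
of distant sheets can be compared. The comparison might depend on the path used.
It does not, because the relevant fundamental groups are generated by
involutions, and an involution cannot move an ordered set monotonically.

Several ingredients have known sources. Forcing all singular disks to be large is
the principle of the ghastly spaces of Daverman and Walsh \cite{DW2}. Replacing
simplices by acyclic complexes follows Kan and Thurston \cite{KT} and Maunder
\cite{Mau}. Our fillings combine the mitosis of Baumslag, Dyer and Heller
\cite{BDH} with Higman's relations \cite{Hig}. Limits of homotopy equivalences
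controlled over an earlier stage appear in \cite{BFMW}. Some questions are listed
in the Epilogue.

\section{Preliminaries}

We write $I=[0,1]$, and $D$ denotes the $2$-disk. Polyhedra are compact, and
homology has integer coefficients. An \emph{involution} is a group element $g$
with $g^2=1$. In any group, the subgroup generated by the involutions is normal.

An \emph{edge path} of length $l\ge0$ in a simplicial complex is a sequence
$\lambda=(v_0,\dots,v_l)$ in which consecutive vertices span an edge. We regard
it as a map defined on $[0,l]$, and denote its reverse by $\bar\lambda$. The
\emph{cell of a point} is the smallest closed cell containing it.

\begin{defn}
A metric space has the \emph{disjoint disks property} if any two maps of $D$ into
it can be approximated arbitrarily closely by maps with disjoint images.
\end{defn}

Every $Q$-manifold has this property.

\begin{defn}
Let $V\subset U$ be open sets in an ANR $X$. A compact pair $(C,C')\subset(U,V)$
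is a \emph{\v Cech carrier} of $z\in H_q(U,V)$ if $z$ lies in the image of
$\check H_q(C,C')$. The space $X$ has the \emph{disjoint \v Cech carriers
property} if any two classes $z_i\in H_{q_i}(U_i,V_i)$, $i=0,1$, have disjoint
\v Cech carriers.
\end{defn}

We use three published results.

\begin{thm}\label{known}
Let $X$ be a compact metric space.
\begin{enumerate}
\item {\rm(Daverman--Walsh \cite{DW1})} If $X$ is an ANR with the disjoint
\v Cech carriers property, then $X\times I^2$ is a $Q$-manifold.
\item {\rm(Chapman \cite{Cha})} If $X$ is a contractible $Q$-manifold, then it is
homeomorphic to $Q$.
\item {\rm(Hanner \cite{Han})} Suppose that for every $\varepsilon>0$ the
identity of $X$ is homotopic, with tracks of diameter less than $\varepsilon$, to
a map which factors through a polyhedron. Then $X$ is an ANR.
\end{enumerate}
\end{thm}

We also need a form of the mountain climbing lemma (cf.\ \cite{Whi}).

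\begin{lemma}\label{climb}
If $\theta,\theta':I\to I$ are continuous and fix $0$ and $1$, then $(0,0)$ and
$(1,1)$ lie in one component of $\{(a,b):\theta(a)=\theta'(b)\}$.
\end{lemma}

\begin{proof}
The two corners divide $\partial I^2$ into two arcs. The function
$\theta(a)-\theta'(b)$ is nonnegative on one arc and nonpositive on the other. If
the corners lay in different components of its compact zero set, a path in the
square would join the two arcs without meeting that set. This contradicts the
intermediate value theorem.
\end{proof}

\section{Layerings}

Let $s$ be a function with values $\pm1$, defined on a set of pairs. A
\emph{twisted square} for $s$ consists of $p_1,p_2,q_1,q_2$ such that all four
values $s(p_i,q_j)$ are defined and
$$s(p_1,q_1)=s(p_2,q_2)\ne s(p_1,q_2)=s(p_2,q_1).$$
If $\tau,\tau'$ are real functions, the sign of $\tau(p)-\tau'(q)$ has no twisted
square, since such a square would give a cycle of four strict inequalities.

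\begin{defn}
Let $u,v:D\to L$ be maps to a metric space. A \emph{$\delta$-layering} of $(u,v)$
is a continuous function
$$s:\{(p,q)\in D\times D: d(u(p),v(q))<\delta\}\to\{1,-1\}$$
which has no twisted square, equals $1$ when $p\in\partial D$, and equals $-1$
when $q\in\partial D$.
\end{defn}

\begin{remark}\label{perturb}
If $u$ and $v$ are moved by less than $\delta/4$, a $\delta$-layering restricts
to a $\delta/2$-layering of the new pair.
\end{remark}

\begin{lemma}\label{hopf}
Let $u,v:D\to\R^3$ have disjoint boundary loops with odd linking number. Then
$(u,v)$ has no $\delta$-layering for any $\delta>0$.
\end{lemma}

\begin{proof}
Suppose that $s$ is a layering. By Remark \ref{perturb} we may assume that $u$
and $v$ are smooth and in general position. Then $\{(p,q):u(p)=v(q)\}$ is a
compact $1$-manifold. Its boundary consists of an odd number of points in
$\partial D\times D$ and some points in $D\times\partial D$. The part on which
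$s=1$ is a union of components, and its boundary consists exactly of the points
of the first kind. But a compact $1$-manifold has an even number of boundary
points.
\end{proof}

\section{Acyclic fillings}

\begin{lemma}\label{fill}
Let $\Lambda$ be a connected polyhedron and $t\in\pi_1\Lambda$. There is an
acyclic polyhedron $\Lambda^+\supset\Lambda$ such that:
\begin{enumerate}
\item $\pi_1\Lambda^+$ is normally generated by $t$;
\item if $\chi:\pi_1\Lambda\to\Pi$ is a homomorphism and $\chi(t)$ has infinite
order, then $\chi$ extends to a homomorphism from $\pi_1\Lambda^+$ to some group
containing $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\pi_1\Lambda$, and identify $\Lambda$ with the first axis of
$\Lambda\times\Lambda$. Attach two cylinders $\Lambda\times I$, joining the first
axis to the second axis and to the diagonal, respectively. The resulting complex
$\Lambda'$ has fundamental group
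$$m(G)=\langle G\times G,u_1,u_2\mid u_1^{-1}(g,1)u_1=(1,g),\
u_2^{-1}(g,1)u_2=(g,g)\rangle.$$
Wedge on four circles $x,b_0,b_1,b_2$, and put $w_0=x$, $w_1=x^{-1}u_1$,
$w_2=x^{-1}u_2$. Attach six $2$-cells according to the relations
$$t^{-1}b_jt=b_j^2,\qquad b_j^{-1}w_jb_j=w_j^2\qquad(j=0,1,2).$$
Call the result $\Lambda_1$.

Killing $t$ kills in turn the $b_j$, the $w_j$, the $u_i$ and $G\times G$. So
$\Lambda_1$ satisfies (1).

To check (2), note that $\chi$ induces a map $m(G)\to m(\Pi)$, and that $\Pi$
embeds in the HNN extension $m(\Pi)$. For each $j$ we have
$m(\Pi)*\langle x\rangle=m(\Pi)*\langle w_j\rangle$. Hence $\chi(t)$ and $w_j$
freely generate a subgroup of this free product. The elements $t$ and $w$ also
freely generate a subgroup of
$$H=\langle t,b,w\mid t^{-1}bt=b^2,\ b^{-1}wb=w^2\rangle
=\langle t,b\rangle*_{\langle b\rangle}\langle b,w\rangle.$$
This follows from the normal form theorem, because $\langle t\rangle$ and
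$\langle w\rangle$ are infinite and meet $\langle b\rangle$ trivially. Three
amalgamations with $H$ along these free subgroups give the required extension.

Next suppose that $\tilde H_i(\Lambda)=0$ for $i<d$, where $d\ge1$. For $0<i<2d$
we have $H_i(\Lambda\times\Lambda)=H_i(\Lambda)^2$. In these degrees the boundary
map of the pair $(\Lambda',\Lambda\times\Lambda)$ is the automorphism
$(y,z)\mapsto(y,-y-z)$ of $H_i(\Lambda)^2$. So $H_1(\Lambda')$ is free on
$u_1,u_2$, and $H_i(\Lambda')=0$ for $1<i<2d$. After the circles are added, the
$b_j$ and $w_j$ form a basis of $H_1$. The six $2$-cells kill this basis and
create no $H_2$. Thus $\tilde H_i(\Lambda_1)=0$ for $i<2d$.

Let $N=\max(2,\dim\Lambda)$. Repeating the construction with the same element
$t$, we obtain a finite complex which satisfies (1) and (2) and has
$\tilde H_i=0$ for $i\le N$. Its $N$-skeleton $Y$ contains $\Lambda$ and has the
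same fundamental group. The group $H_N(Y)$ is free abelian and is generated by
attaching maps of cells, so all its elements are spherical. Attach $(N+1)$-cells
to $Y$ along a basis. The result is acyclic, and we replace it by a polyhedron
homotopy equivalent to it relative to $\Lambda$.
\end{proof}

Apply the lemma to $\R P^2\vee\R P^2$, with $t$ the product of the two
generators. We obtain an acyclic polyhedron $A_0$ whose fundamental group is
generated by involutions. By (2), applied to the identity, $t$ has infinite order
in $\pi_1A_0$. Let $A$ be $A_0$ with an arc attached at its base point. The free
end $*$ of this arc will be the base point of $A$. We fix $A$ and
$t\in\pi_1A$ for the rest of the paper.

\section{Polyhedra with whiskers}

Let $K$ be a triangulation of a connected polyhedron $P$, and let $\W$ be a
finite set of edge paths in $K$. We construct a polyhedron $B=B(K,\W)$ and a PL
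map $\rho:B\to P$.

Begin with the graph $K^{(1)}$, on which $\rho$ is the inclusion. For each
$\lambda\in\W$ of length $l\ge1$ take the \emph{whisker}
$$W_\lambda=(A\times[0,l])\cup CA_0,$$
where the cone $CA_0$ is attached along $A_0\times\{l\}$. Glue
$\{*\}\times[0,l]$ to $K^{(1)}$ by $\lambda$. Put $\rho(a,r)=\lambda(r)$ and
$\rho(CA_0)=\lambda(l)$. The \emph{base} of the whisker is $A\times\{0\}$.

For a simplex $\sigma$ of dimension at most one, let $\sigma^\#$ be the union of
$\sigma$ and the bases of the whiskers starting at its vertices. For simplices of
higher dimension we proceed by induction. Let $\partial\sigma^\#$ be the union of
the $\tau^\#$ over the proper faces $\tau$ of $\sigma$. Define
$t_\sigma\in\pi_1(\partial\sigma^\#)$ as the product, in some order, of the
elements $t$ of all bases at the vertices of $\sigma$. Here the bases are joined
to one fixed vertex by edges of $\sigma$. Let $\sigma^\#$ be the polyhedron given
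by Lemma \ref{fill} for $(\partial\sigma^\#,t_\sigma)$, and attach it along
$\partial\sigma^\#$.

To extend $\rho$, triangulate $\sigma^\#$ so that $\partial\sigma^\#$ is a full
subcomplex on whose simplices $\rho$ is linear. Send all other vertices to the
barycenter of $\sigma$. Then $\sigma^\#-\partial\sigma^\#$ maps into the interior
of $\sigma$. This completes the construction. Every $\sigma^\#$ is acyclic.

\begin{lemma}\label{fibers}
Let $J$ be a subcomplex of $K$.
\begin{enumerate}
\item The map $\rho:\rho^{-1}(J)\to J$ is a homology isomorphism. In particular,
$\rho^{-1}(J)$ is connected if $J$ is.
\item If $J$ is simply connected, then $\pi_1(\rho^{-1}(J))$ is generated by
involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J^\#=\bigcup_{\sigma\subset J}\sigma^\#$. By the Mayer--Vietoris sequence
and induction on the number of simplices, $J^\#\to J$ is a homology isomorphism.
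The rest of $\rho^{-1}(J)$ consists of the parts of the whiskers over the
components $[a,b]$ of the sets $\lambda^{-1}(J)$. Each part is acyclic. It is
attached along the acyclic set $\{*\}\times[a,b]$, together with the base if
$a=0$. This proves (1).

Now divide $\pi_1(\rho^{-1}(J))$ by the subgroup generated by involutions. The
groups of all copies of $A$ die. Hence so does each $t_\sigma$, and with it
$\pi_1\sigma^\#$. By van Kampen's theorem the quotient is generated by edge loops
in $J$. The boundary of a triangle $\sigma$ lies in $\sigma^\#$, so it is trivial
in the quotient. This proves (2).
\end{proof}

\begin{lemma}\label{section}
Let $\phi$ be a map from $P$ to a metric space under which all simplices of $K$
and all paths in $\W$ have images of diameter less than $\varepsilon$. Then there
is a map $j:P\to B$ with $d(\phi\rho j,\phi)<2\varepsilon$. Moreover, there is a
homotopy from $\id_B$ to $j\rho$ whose tracks have $\phi\rho$-images of diameter
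less than $14\varepsilon$.
\end{lemma}

\begin{proof}
In each whisker, the product of the arc of $A$ with $[0,l]$ is a rectangle whose
side at $r=l$ is free. Collapsing these rectangles gives a deformation retraction
$R$ of $B$ onto a subpolyhedron $\tilde B$. Each nonconstant track lies in one
whisker.

Put $C_\lambda=(A_0\times[0,l])\cup CA_0$. This is a cone, and it meets the rest
of $\tilde B$ only in $A_0\times\{0\}$. Let $\tilde\sigma$ be the union of
$\sigma^\#$ and the $C_\lambda$ with $\lambda(0)\in\sigma$. It is acyclic, and it
is simply connected by Lemma \ref{fill}(1). So it is contractible. The sets
$\tilde\sigma$ cover $\tilde B$ and intersect as the simplices do. Hence there is
$j:P\to\tilde B$ with $j(\sigma)\subset\tilde\sigma$ for all $\sigma$. This gives
the first estimate.

Let $\nu:\tilde B\to P$ equal $\rho$ on each $\sigma^\#$ and send $C_\lambda$ to
$\lambda(0)$. Both $j\nu$ and the identity preserve every $\tilde\sigma$. So they
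are homotopic by a homotopy preserving these sets. Also $\nu$ is homotopic to
$\rho|\tilde B$ by sliding along the paths $\lambda$. We obtain
$$\id_B\simeq R\simeq j\nu R\simeq j\rho R\simeq j\rho.$$
Under $\phi\rho$, the tracks of these four homotopies have diameters less than
$\varepsilon$, $3\varepsilon$, $5\varepsilon$ and $5\varepsilon$, respectively.
\end{proof}

We now show that every disk in $B$ carries all the whiskers wherever it is
essential. Let $f:D\to B$ be a PL map and put $u=\rho f$.

A \emph{sheet} over a simplex $\sigma$ of $K$ is a component of the preimage
under $u$ of the open star of $\sigma$. There are finitely many sheets. A sheet
over $\sigma$ lies in exactly one sheet over each face of $\sigma$. Take a copy
of $\sigma$ for each sheet over $\sigma$, and glue the copies according to these
inclusions. We obtain a finite complex $E$ and a map $\kappa:E\to P$ which is an
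isomorphism on each closed cell. The vertices of $E$ are sheets, and adjacent
vertices intersect as subsets of $D$.

There is a natural lift $e:D\to E$ of $u$. If $u(p)$ is interior to $\sigma$,
then $e(p)$ lies in the copy of $\sigma$ indexed by the sheet containing $p$.
Triangulate $D$ so that $u$ takes open simplices into open simplices. On each
closed simplex, $e$ is then a lift of $u$ to a single cell, so $e$ is continuous.
Every cell of $E$ is a face of the cell of some point $e(p)$, so $E$ is connected.

We enlarge $E$ slightly, keeping the same notation. Consider each vertex $V$
which meets $\partial D$, and each $\lambda\in\W$ starting at $\kappa(V)$. Attach
at $V$ a new edge path, which $\kappa$ maps onto $\lambda$. The vertices meeting
$\partial D$ and the vertices of these new paths are called \emph{rim vertices}.

\begin{defn}
A \emph{zigzag lift} of an edge path $\lambda$, parametrized by $I$, is a path
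$\gamma$ in $E$ with $\kappa\gamma=\lambda\theta$ for some continuous
$\theta:I\to I$ fixing $0$ and $1$. A vertex $V$ of $E$ is \emph{full} if every
$\lambda\in\W$ starting at $\kappa(V)$ has a zigzag lift starting at $V$. We
write $V^\lambda$ for the endpoint of any such lift. Let $E_0$ be the subcomplex
formed by the cells all of whose vertices are full.
\end{defn}

Reversals and concatenations of zigzag lifts are zigzag lifts. Vertices meeting
$\partial D$ are full because of the added paths. For $p\in\partial D$, every
vertex of the cell of $e(p)$ contains $p$. Thus $e(\partial D)\subset E_0$.

\begin{prop}\label{full}
The loop $e|\partial D$ is null-homotopic in $E_0$.
\end{prop}

\begin{proof}
Put $E_1=E_0\cup E^{(1)}$. This complex is connected, and it is obtained from
$E_0$ by adding vertices and edges. So it suffices to contract the loop in $E_1$.

Consider the pullback
$$\hat E=\{(y,b)\in E\times B:\kappa(y)=\rho(b)\},$$
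and let $\hat E_1$ be its part over $E_1$. The space $\hat E_1$ is connected. We
obtain $\hat E$ from it by attaching, in order of dimension, a copy of
$\sigma^\#$ along $\partial\sigma^\#$ for each cell of $E$ outside $E_1$.

For $\lambda\in\W$ of length $l\ge1$, consider the finite graph
$$G_\lambda=\{(y,r)\in E\times[0,l]:\kappa(y)=\lambda(r)\}.$$
Call a component of $G_\lambda$ \emph{dead} if it contains no point with $r=l$.
A vertex $V$ is full exactly when no point $(V,0)$ lies in a dead component.

Define $\psi:\hat E_1\to A$ as follows. Suppose that $b=(a,r)\in W_\lambda$ and
that $(y,r)$ lies in a dead component of $G_\lambda$. Then $\psi(y,b)=a$. Send
all other points to $*$. The map is continuous on the pullback of each whisker,
since no cone $CA_0$ occurs over a dead component. It has the value $*$ where the
whiskers are glued to $K^{(1)}$. It also has the value $*$ on all bases over full
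vertices, and so is compatible with the constant map on the copies of $\sigma^\#$
over $E_0$. Hence $\psi$ is continuous.

The projection to $E_1$ and the map $\psi$ induce a homomorphism
$$\chi:\pi_1\hat E_1\to\pi_1E_1\times\pi_1A.$$
Take a cell of $E$ outside $E_1$, lying over $\sigma$. Some vertex of this cell
is not full. Therefore $\psi$ takes the corresponding copy of $t_\sigma$ to
$t^m$, where $m\ge1$ is the number of bases at its vertices which lie over dead
components. This element has infinite order. By Lemma \ref{fill}(2) and van
Kampen's theorem, $\chi$ extends over each attached copy of $\sigma^\#$ after we
enlarge its target. Thus $\chi$ extends to $\pi_1\hat E$, with values in a group
containing $\pi_1E_1\times\pi_1A$.

The loop $(e,f)|\partial D$ lies in $\hat E_1$ and bounds the disk $(e,f)$ in
$\hat E$. So $\chi$ vanishes on it. The first coordinate of this equation says
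that $e|\partial D$ is null-homotopic in $E_1$.
\end{proof}

\section{Descent of layerings}

Let $P$ be a connected polyhedron with a metric, and let $\pi:P\to L$ be a
$1$-Lipschitz map to a metric space. The \emph{$\pi$-size} of a subset of $P$ is
the diameter of its image.

\begin{defn}\label{control}
Let $0<\delta<1/100$, and let $\T$ be a finite family of connected subpolyhedra
of $P$ of $\pi$-size less than $1/100$. We call $(\pi,\delta,\T)$ a
\emph{control system} if:
\begin{enumerate}
\item[(C1)] any points $x,y$ with $d(\pi x,\pi y)<3\delta$ are joined by a path
of $\pi$-size less than $4\delta$;
\item[(C2)] every set of $\pi$-size less than $20\delta$ lies in a member of $\T$;
\item[(C3)] the fundamental group of each member of $\T$ is generated by
involutions.
\end{enumerate}
\end{defn}

\begin{prop}\label{descent}
Let $(\pi,\delta,\T)$ be a control system and $0<\delta'<\delta$. Let $K$ be a
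triangulation of $P$ of mesh less than $\mu=\delta'/20$ in which the members of
$\T$ are subcomplexes. Then there is a finite set $\W$ of edge paths, each lying
in a member of $\T$, such that $B=B(K,\W)$ has the following property.

Let $f,g:D\to B$ be PL maps such that $\pi\rho f(\partial D)$ and
$\pi\rho g(\partial D)$ are at distance at least $1/2$. Suppose that
$(\rho f,\rho g)$ has a $\delta'/2$-layering. Then there are maps
$f',g':D\to P$, equal to $\rho f,\rho g$ on $\partial D$, such that
$(\pi f',\pi g')$ has a $\delta$-layering.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $\W$.}
For each pair of vertices with $d(\pi x,\pi y)<3\delta$, use (C1) and simplicial
approximation to choose an edge path between them of $\pi$-size less than
$5\delta$. Call these paths, their reverses and the single edges \emph{basic}.
Call a concatenation of at most two basic paths \emph{short}.

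Two edge paths are \emph{parallel} if they can be parametrized by $I$ so as to
stay within $2\mu$ of each other. Homotopic edge paths in a subcomplex are
connected within it by a finite chain of elementary moves. A move inserts or
deletes a backtrack, or exchanges one side of a triangle for the other two.
Consecutive paths in such a chain are parallel.

Let $c,c'$ be short paths from $y$ to $x$. By (C2) both lie in some $T\in\T$. By
(C3) there are edge loops $\ell_1,\dots,\ell_m$ at $x$ such that, in $T$,
$$c'\simeq c\ell_1\cdots\ell_m\qquad\text{and}\qquad\ell_i\ell_i\simeq1.$$
Put $c_i=c\ell_1\cdots\ell_i$ and $c_0=c$. Choose chains of elementary moves in
$T$ from $c_m$ to $c'$, and from $c_{i-1}\ell_i\ell_i$ to $c_{i-1}$ for each $i$.

There are finitely many pairs $c,c'$. Let $\W$ consist of all edge paths of
length at most $N$ which lie in members of $\T$. Here $N$ is so large that $\W$
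contains the short paths, all $\ell_i$ and $c_i$, and all paths in the chosen
chains. Note that $\W$ is closed under reversal.

\smallskip
\emph{Step 2: signs for near vertices.}
Let $f,g$ be as in the statement, and let $s$ be the layering. Form the complexes
$E$ and $E'$ of $f$ and $g$ as in Section 5, and denote both projections to $P$
by $\kappa$. Call vertices $V\in E$ and $V'\in E'$ \emph{near} if
$d(\kappa V,\kappa V')\le4\mu$.

A rim vertex of $E$ has $\pi\kappa$-image within $\mu+1/100$ of
$\pi\rho f(\partial D)$, and similarly for $E'$. So a rim vertex of $E$ is never
near a rim vertex of $E'$.

If near vertices $V,V'$ are both sheets, then $V\times V'$ is connected. It lies
in the domain of $s$, since $6\mu<\delta'/2$. Let $s(V,V')$ be the value of $s$
on it. This value is $1$ if $V$ is a rim vertex, and $-1$ if $V'$ is. Use the
same two rules for near pairs containing an added vertex.

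This sign on near pairs does not change when one vertex is replaced by an
adjacent one. Indeed, adjacent sheets intersect, and both ends of an added edge
are rim vertices. The sign also has no twisted square. A rim vertex has constant
sign and so cannot occur in one, and a twisted square of sheets would give one
for the original layering.

We claim the following.

\smallskip
\noindent$(*)$ \emph{Let $\gamma,\gamma'$ be zigzag lifts of parallel paths to
$E,E'$, running from $V_0$ to $V_1$ and from $V_0'$ to $V_1'$. Then
$s(V_0,V_0')=s(V_1,V_1')$.}
\smallskip

Use parametrizations of the two paths which stay within $2\mu$, and let
$\theta,\theta'$ be the functions belonging to the lifts. If
$\theta(a)=\theta'(b)$, then every vertex of the cell of $\gamma(a)$ is near
every vertex of the cell of $\gamma'(b)$. All these pairs have the same sign. It
is a locally constant function of $(a,b)$, so Lemma \ref{climb} gives $(*)$.

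\smallskip
\emph{Step 3: signs for distant full vertices.}
Let $V\in E$ and $V'\in E'$ be full vertices over $x$ and $y$, and let $c\in\W$
run from $y$ to $x$. Apply $(*)$ to a lift of $c$ from $V'$ and to the reverse of
a lift of $\bar c$ from $V$. This gives
\begin{equation}\label{omega}
\omega(c):=s(V,V'^{\,c})=s(V^{\bar c},V').
\end{equation}
In particular, $\omega(c)$ does not depend on the lifts. The same argument shows
that $\omega(c)=\omega(c')$ for parallel paths $c,c'\in\W$ from $y$ to $x$.

Suppose also that $a\in\W$ starts at $x$ and that $ca\in\W$. The reverse of a
lift of $\bar c$ from $V$, followed by a lift of $a$ from $V$, is a zigzag lift
of $ca$. Comparing it with a lift of $ca$ from $V'$, we get
\begin{equation}\label{tail}
s(V^a,V'^{\,ca})=\omega(c).
\end{equation}

Now take $c=c_{i-1}$ and $\ell=\ell_i$ from Step 1. The chosen chain gives
$\omega(c\ell\ell)=\omega(c)$. By \eqref{omega} and \eqref{tail},
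\begin{align*}
s(V,V'^{\,c\ell\ell})&=\omega(c),& s(V,V'^{\,c\ell})&=\omega(c\ell),\\
s(V^\ell,V'^{\,c\ell\ell})&=\omega(c\ell),& s(V^\ell,V'^{\,c\ell})&=\omega(c).
\end{align*}
All four vertices lie over $x$. There is no twisted square, so
$\omega(c\ell)=\omega(c)$.

It follows from Step 1 that $\omega$ has the same value on all short paths from
$y$ to $x$. When $d(\pi x,\pi y)<3\delta$, denote this value by $S(V,V')$. It has
three properties.

(a) By \eqref{omega}, $S(V,V')=1$ if $V$ is a rim vertex, and $S(V,V')=-1$ if
$V'$ is.

(b) The value of $S$ does not change when a vertex is replaced by an adjacent
full vertex, provided both values are defined. Let $V_1$ be joined to $V$ by an
edge lying over the edge $a$. Let $c$ be a basic path from $y$ to $x$. Then $V_1$
is a possible choice of $V^a$, and $ca$ is short. So \eqref{tail} gives
$$S(V_1,V')=s(V_1,V'^{\,ca})=S(V,V').$$
The argument for $V'$ is symmetric.

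(c) There is no twisted square $V_1,V_2,V_1',V_2'$ for $S$ with
$d(\pi\kappa V_1,\pi\kappa V_2)<3\delta$. Choose basic paths $a$ from
$\kappa V_2$ to $\kappa V_1$, and $b_i$ from $\kappa V_i'$ to $\kappa V_2$. Put
$U_i=(V_i')^{b_ia}$. By \eqref{omega} and \eqref{tail},
$$s(V_1,U_i)=S(V_1,V_i'),\qquad s(V_2^a,U_i)=S(V_2,V_i').$$
So a twisted square for $S$ would give one for $s$.

\smallskip
\emph{Step 4: the new disks.}
By Proposition \ref{full}, the loops $e|\partial D$ and $e'|\partial D$ extend to
maps $e_0:D\to E_0$ and $e_0':D\to E_0'$. Put $f'=\kappa e_0$ and
$g'=\kappa e_0'$. These maps have the required boundary values.

Suppose that $d(\pi f'(p),\pi g'(q))<\delta$. Choose vertices $V,V'$ of the cells
of $e_0(p),e_0'(q)$, and put $s'(p,q)=S(V,V')$. This is defined, since
$\delta+2\mu<3\delta$. By (b) it does not depend on the choices, and it is
therefore locally constant. It has the required boundary values by (a). It has no
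twisted square by (c), since $2\delta+2\mu<3\delta$. Thus $s'$ is a
$\delta$-layering.
\end{proof}

\section{Example}

In this section we construct $X$ and prove Theorems \ref{main} and \ref{factor}.
Put $\varepsilon_k=2^{-k}/100$.

\subsection{The inverse sequence}

We define connected polyhedra $P_k$ with piecewise Euclidean length metrics, and
$1$-Lipschitz PL maps $\pi_k:P_{k+1}\to P_k$. Begin with $P_0=P_1=[-3,3]^3$ and
$\pi_0=\id$.

Once $P_k$ is given, let $\J_k$ be the family of closed vertex stars of a
triangulation so fine that these stars have diameter less than $\varepsilon_k$.
They are contractible and their interiors cover $P_k$. Choose
$0<\delta_k<\varepsilon_k$, with $\delta_k<\delta_{k-1}$ if $k\ge1$, so that
every set of diameter less than $20\delta_k$ lies in a member of $\J_k$. We shall
arrange that
\begin{equation}\label{system}
(\pi_k,\ \delta_k,\ \{\pi_k^{-1}(J):J\in\J_k\})
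\quad\text{is a control system on }P_{k+1}.
\end{equation}
This is clear for $k=0$.

Let $k\ge1$, and suppose that \eqref{system} holds for $k-1$. Choose a
triangulation $K_k$ of $P_k$ of mesh less than $\delta_k/20$ in which the
following sets are subcomplexes:
\begin{itemize}
\item the members of $\J_k$, and the $\pi_{k-1}$-preimages of the members of
$\J_{k-1}$;
\item if $k\ge2$, the $\pi_{k-1}$-preimages of the simplices of $K_{k-1}$, and
the two ends of the cylinder $P_k=B_{k-1}\times I$.
\end{itemize}
Apply Proposition \ref{descent} with $\pi=\pi_{k-1}$, $\delta=\delta_{k-1}$ and
$\delta'=\delta_k$. We obtain $\rho_k:B_k\to P_k$. Put
$$P_{k+1}=B_k\times I,\qquad \pi_k(b,r)=\rho_k(b),$$
and scale the metric of $P_{k+1}$ so that $\pi_k$ is $1$-Lipschitz.

We check \eqref{system}. Condition (C2) holds by the choice of $\delta_k$.
Connectedness of the members and (C3) follow from Lemma \ref{fibers}. For (C1),
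join the images of the two points by a path of length less than $3\delta_k$. The
simplices of $K_k$ meeting this path form a connected subcomplex of diameter less
than $4\delta_k$. Its preimage is connected by Lemma \ref{fibers}(1).

Let $X=\varprojlim(P_k,\pi_k)$. Denote the projections by $p_k:X\to P_k$, and the
composite bonding maps by $\pi_{i,k}:P_k\to P_i$. We use the metric
$$d(x,y)=\sup_i\min\{2^{-i},d(p_ix,p_iy)\}.$$
For every $k$ it satisfies
\begin{equation}\label{metric}
d(x,y)\le\max\{2^{-k},d(p_kx,p_ky)\}.
\end{equation}

\subsection{The space is an absolute retract}

For $k\ge1$ apply Lemma \ref{section} to $B_k$ with $\phi=\pi_{k-1}$, and include
$B_k$ as one end of $P_{k+1}$. We get a map $j_k:P_k\to P_{k+1}$ with
\begin{equation}\label{close}
d(\pi_{k-1}\pi_kj_k,\pi_{k-1})<2\varepsilon_{k-1}.
\end{equation}
First shrinking the factor $I$, we also get a homotopy $H_k$ from the identity of
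$P_{k+1}$ to $j_k\pi_k$. Its tracks have $\pi_{k-1}\pi_k$-size less than
$14\varepsilon_{k-1}$.

By \eqref{close}, for fixed $i$ and $k$ the maps $\pi_{i,m}j_{m-1}\cdots j_k$
converge uniformly as $m\to\infty$. The limits define maps $\eta_k:P_k\to X$ with
\begin{equation}\label{eta}
\eta_k=\eta_{k+1}j_k,\qquad
d(p_i\eta_k,\pi_{i,k})\le4\varepsilon_{k-1}\quad(i\le k-1).
\end{equation}
By \eqref{metric}, the maps $\eta_kp_k$ converge uniformly to $\id_X$.

The homotopy $\eta_{k+1}H_kp_{k+1}$ joins $\eta_{k+1}p_{k+1}$ to $\eta_kp_k$. Its
tracks have $p_{k-1}$-size at most $14\varepsilon_{k-1}+8\varepsilon_k$. So their
diameter in $X$ is at most $2^{1-k}$. Concatenating these homotopies from the
index $k$ onward gives a homotopy from $\eta_kp_k$ to $\id_X$ with tracks of
diameter at most $2^{2-k}$.

By Theorem \ref{known}(3), $X$ is an ANR. The case $k=1$ shows that $X$ is
contractible, since $P_1$ is. Hence $X$ is an absolute retract.

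\subsection{Disjoint \v Cech carriers}

Let $(J,J')$ be a pair of subcomplexes of $K_k$, where $k\ge1$. Its preimage in
every later $P_m$ is a pair of subcomplexes of $K_m$. By Lemma \ref{fibers}(1),
the bonding maps between these pairs are homology isomorphisms. By continuity of
\v Cech homology, $p_k$ induces an isomorphism
\begin{equation}\label{cech}
\check H_*(p_k^{-1}J,p_k^{-1}J')\cong H_*(J,J').
\end{equation}

Let $z_i\in H_{q_i}(U_i,V_i)$, $i=0,1$, and choose a compact carrier $(C_i,C_i')$
of each class. Let $J_i$ and $J_i'$ consist of the simplices of $K_k$ which meet
$p_k(C_i)$ and $p_k(C_i')$, respectively, and their faces. For large $k$,
\eqref{metric} shows that $p_k^{-1}(J_i,J_i')\subset(U_i,V_i)$. This pair is then
a carrier of $z_i$.

The preimage of $(J_i,J_i')$ in $P_{k+1}$ is the cylinder
$\rho_k^{-1}(J_i,J_i')\times I$, which deformation retracts to each of its ends.
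Apply \eqref{cech} at the level $k+1$. It shows that
$$p_{k+1}^{-1}\big(\rho_k^{-1}(J_i,J_i')\times\{i\}\big)$$
is also a carrier of $z_i$. The carriers for $i=0$ and $i=1$ are disjoint. This
proves Theorem \ref{main}(1).

\subsection{Two disks which cannot be separated}

Let $f_0,g_0:D\to P_0$ parametrize the flat disks
$$\{x^2+y^2\le1,\ z=0\},\qquad\{(x-1)^2+z^2\le1,\ y=0\}.$$
Their boundaries form a Hopf link and are at distance $1$. Call maps
$f,g:D\to P_k$ \emph{admissible} if, on $\partial D$, the maps $\pi_{0,k}f$ and
$\pi_{0,k}g$ are at distance less than $1/10$ from $f_0$ and $g_0$, respectively.
This is an open condition.

\begin{lemma}\label{none}
If $k\ge0$ and $f,g:D\to P_{k+1}$ are admissible, then $(\pi_kf,\pi_kg)$ has no
$\delta_k$-layering.
\end{lemma}

\begin{proof}
For $k=0$ this is Lemma \ref{hopf}. Let $k\ge1$ and suppose that a layering
exists. Project the disks to $B_k$ and approximate them closely by PL maps. By
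Remark \ref{perturb}, their images under $\rho_k$ have a $\delta_k/2$-layering,
and these images remain admissible. The bonding maps are $1$-Lipschitz, so the
images of the two boundaries in $P_{k-1}$ are at distance at least $4/5$.

Proposition \ref{descent} now gives admissible maps $f',g':D\to P_k$ such that
$(\pi_{k-1}f',\pi_{k-1}g')$ has a $\delta_{k-1}$-layering. This contradicts the
statement for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\tau_0(p)$ be the $x$-coordinate of $f_0(p)$. Consider the two disks
$$(\eta_1f_0,\tau_0),\qquad(\eta_1g_0,1/2)$$
in $X\times\R$. By \eqref{eta}, the map $p_0\eta_1$ is within $1/25$ of the
identity of the cube. Suppose that the disks have arbitrarily close disjoint
approximations. Then there are disjoint disks $(F,\tau)$ and $(G,\tau')$ such
that $p_0F$, $p_0G$, $\tau$, $\tau'$ are at distance less than $1/10$ from $f_0$,
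$g_0$, $\tau_0$, $1/2$, respectively.

By compactness there is $k$ such that $d(F(p),G(q))\le2^{-k}$ implies
$\tau(p)\ne\tau'(q)$. The maps $f=p_{k+1}F$ and $g=p_{k+1}G$ are admissible. By
\eqref{metric}, the function
$$s(p,q)=\operatorname{sign}(\tau(p)-\tau'(q))$$
is nonzero and continuous wherever $d(\pi_kf(p),\pi_kg(q))<\delta_k$. It has no
twisted square.

For each such pair we have $|f_0(p)-g_0(q)|<1/4$. If $p\in\partial D$, this
forces $\tau_0(p)>0.96$, so $s(p,q)=1$. If $q\in\partial D$, it forces
$\tau_0(p)<0.29$, so $s(p,q)=-1$. Thus $s$ is a $\delta_k$-layering, contrary to
Lemma \ref{none}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
By Theorems \ref{main}(1) and \ref{known}(1), $X\times I^2$ is a $Q$-manifold. It
is compact and contractible, so it is homeomorphic to $Q$ by Theorem
\ref{known}(2). By Theorem \ref{main}(2), $X\times\R$ is not a $Q$-manifold. Both
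$X\times I$ and the cone over $X$ contain an open copy of $X\times\R$, so they
are not $Q$-manifolds either.
\end{proof}

\section{Epilogue}

The two halves of the proof show why one line differs from two. Proposition
\ref{full} uses the fact that the surfaces are disks, and the homology of $X$
sees nothing of the whiskers. Proposition \ref{descent} uses the order of $\R$,
which has no counterpart in $\R^2$. Torsion enters only in Step 3 of its proof.
The space $X$ is not claimed to be homogeneous, and homogeneity is the extra
information available in the setting of \cite{BHR}. This suggests the following
questions.

\begin{que}
Let $Y$ be a homogeneous compact ANR with the disjoint \v Cech carriers property.
Is $Y\times I$ a $Q$-manifold?
\end{que}

\begin{que}
Let $Y$ be a compact ANR with the disjoint \v Cech carriers property. Suppose
that all connected open subsets of $Y$ have left-orderable fundamental groups. Is
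$Y\times I$ a $Q$-manifold?
\end{que}

\begin{que}
Let $Y$ be a compact ANR with $H_*(Y,Y-\{y\})=0$ for every $y\in Y$. Is
$Y\times I^2$ a $Q$-manifold?
\end{que}

The last question, which arises from \cite{DW1}, asks whether the disjoint
\v Cech carriers property can be tested one point at a time.

\begin{thebibliography}{99}

\bibitem{BR} T. Banakh and D. Repov\v s, \emph{Division and $k$-th root theorems
for $Q$-manifolds}, Sci. China Ser. A 50 (2007), 313--324.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete
groups}, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{BHR} V. N. Berestovski\u\i, D. M. Halverson and D. Repov\v s,
\emph{Locally $G$-homogeneous Busemann $G$-spaces}, Differential Geom. Appl. 29
(2011), 299--318.

\bibitem{Bing} R. H. Bing, \emph{The cartesian product of a certain nonmanifold
and a line is $E^4$}, Ann. of Math. 70 (1959), 399--412.

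\bibitem{BFMW} J. Bryant, S. Ferry, W. Mio and S. Weinberger, \emph{Topology of
homology manifolds}, Ann. of Math. 143 (1996), 435--467.

\bibitem{Cha} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS
Regional Conf. Ser. in Math. 28, Amer. Math. Soc., 1976.

\bibitem{Dav} R. J. Daverman, \emph{Detecting the disjoint disks property},
Pacific J. Math. 93 (1981), 277--298.

\bibitem{DH} R. J. Daverman and D. M. Halverson, \emph{Path concordances as
detectors of codimension-one manifold factors}, Geom. Topol. Monogr. 9 (2006),
7--15.

\bibitem{DW1} R. J. Daverman and J. J. Walsh, \emph{\v Cech homology
characterizations of infinite dimensional manifolds}, Amer. J. Math. 103 (1981),
411--435.

\bibitem{DW2} R. J. Daverman and J. J. Walsh, \emph{A ghastly generalized
$n$-manifold}, Illinois J. Math. 25 (1981), 555--576.

\bibitem{FG} T. Fujioka and S. Gu, \emph{Busemann G-spaces with convex balls},
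arXiv:2608.20800.

\bibitem{HR} D. M. Halverson and D. Repov\v s, \emph{Survey on the generalized
R. L. Moore problem}, arXiv:1201.3897.

\bibitem{Han} O. Hanner, \emph{Some theorems on absolute neighborhood retracts},
Ark. Mat. 1 (1951), 389--408.

\bibitem{Hig} G. Higman, \emph{A finitely generated infinite simple group},
J. London Math. Soc. 26 (1951), 61--64.

\bibitem{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the
homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem{Mau} C. R. F. Maunder, \emph{A short proof of a theorem of Kan and
Thurston}, Bull. London Math. Soc. 13 (1981), 325--327.

\bibitem{Tor} H. Toru\'nczyk, \emph{On CE-images of the Hilbert cube and
characterization of $Q$-manifolds}, Fund. Math. 106 (1980), 31--40.

\bibitem{Whi} J. V. Whittaker, \emph{A mountain-climbing problem}, Canad. J.
Math. 18 (1966), 873--882.

\end{thebibliography}

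\end{document}
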